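\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Modular exponentiation and character sums with digital weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The digits of an integer are expected to be statistically independent
of any arithmetic operation that has nothing to do with the base.
Gelfond \cite{Ge} turned this expectation into concrete problems, and
it has since been confirmed in several settings, e.g. digit sums in
coprime bases \cite{K}, digit sums of squares \cite{MR1} and of primes
\cite{MR2}, and Walsh functions against the M\"obius function
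\cite{Bo}. For the map $x \mapsto g^x \bmod p$, where $g$ is a
primitive root of the prime $p$, the question also belongs to
cryptography: can a parity of input bits be correlated with a parity
of output bits? The estimates known to us require one of the two sides
to be close to a character. They concern a single bit of the discrete
logarithm \cite{CS, Sh}, or fields of characteristic $2$, where every
parity of the bits of a field element is an additive character
\cite{BLW, HN}. Modulo a power of $3$, Yu \cite{Y} treats the discrete
logarithm on a set with restricted digits by linearizing the $3$-adic
logarithm, which cannot be done for a prime modulus.

In this note we answer the question for all pairs of parities and all
primes. For a set $S$ of binary positions, let $w_S(x)=\pm 1$ be the
parity of the digits of $x$ in those positions. We prove that
\begin{equation}
\sum_{x=0}^{p-2} w_S(x)\, w_T(g^x \bmod p)
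=\frac1{p-1}\sum_{x=0}^{p-2}w_S(x)\sum_{y=1}^{p-1}w_T(y)
+O\bigl(p^{1-1/700}\bigr),
\label{intro}
\end{equation}
uniformly in $g$, $S$ and $T$. The classical method expands both
factors in characters and bounds the resulting Gauss sums. It gives
$p^{1/2}$ times the product of two Fourier $\ell^1$-norms. When $S$
and $T$ contain all positions, each norm is about $p^{0.4}$ \cite{FM},
and the bound is worse than the trivial one. For that case we have not
found even the estimate $o(p)$ in the literature.

Our main result, Theorem \ref{main}, allows arbitrary bounded functions
of blocks of digits in place of parities. The exponent $x$ is cut into
$19$ blocks and the power $g^x$ into two. The proof rests on placing
the digital weights in a class of functions on $\F_p$ that is closed
under products and dilations, and whose members are nearly orthogonal
to every non-trivial multiplicative character. As a result, the
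autocorrelations of a sequence such as $w_T(g^x \bmod p)$ have no
significant non-zero frequency. We never have to evaluate the zero
frequency, which can be large, because it enters through a positive
definite form.

Several of the tools are borrowed. The combination of the
Cauchy--Schwarz inequality with Weil's bound in Proposition
\ref{charsum} is that of Babai, Nisan and Szegedy \cite{BNS}.
Differencing in order to isolate a block of digits is a central device
of Mauduit and Rivat \cite{MR1, MR2}, and a division into cases with
small and with concentrated Fourier transform appears in \cite{Bo}.

For complexity theory, the result says that the pair $(x, g^x)$ is
unconditionally pseudorandom for algorithms that scan its digits with
a small constant times $\log p$ bits of memory. For the theory of
digital functions, it gives the analogue of Gelfond's two-base problem:
the digit sums of $x$ and of $g^x \bmod p$, in any two bases, are
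asymptotically independent.

Section 2 contains the character sum estimate and its consequences for
the sequence of powers alone. In Section 3 we bring in the digits of
the exponent and prove the main theorem and its corollaries.

The saving $1/700$ has not been optimized. By Parseval's identity it
cannot be replaced by anything larger than $1/2$. Our method does not
reach tests that compare every digit of $x$ with the corresponding
digit of $g^x$, such as the inner product of the two binary strings.

\section{Character sums with digital weights}
Let $p$ be an odd prime, $g$ a primitive root modulo $p$, and $n=p-1$.
We identify $\F_p$ with $\{0, 1, \dots, p-1\}$, so that $g^x$ always
stands for an integer in this range. The symbol $\E$ denotes an average
over a finite set, and $e(\theta)=e^{2\pi i\theta}$. For a function $F$
of period $q$ we write
$$\widehat F(j)=\E_{x \bmod q}\, F(x)e(-jx/q), \qquad
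\Delta_hF(x)=F(x+h)\overline{F(x)}.$$

The basic weights are the functions
\begin{equation}
\beta(y)=C(y \bmod N)\,D(\lfloor y/N\rfloor) \qquad (y \in \F_p),
\label{cut}
\end{equation}
where $1\le N<p$, and $C$, $D$ are arbitrary complex functions bounded
by $1$. Replacing $y$ by $y+N$ in $\F_p$ changes the first factor for
at most $N$ values of $y$. Replacing $y$ by $y+1$ changes the second
factor for at most $p/N+1$ values. Nothing else about $\beta$ will be
needed, so we give this property a name.

\begin{defn} Let $k \ge 1$ and $H>0$. A function $\beta: \F_p \to \C$
is of type $(k, H)$ if $\beta=\beta_1 \cdots \beta_k$, where
$|\beta_i| \le 1$ and, for some $u_1, \dots, u_k \in \F_p^*$,
$$\E_{y \in \F_p}|\beta_i(y+u_i)-\beta_i(y)| \le 1/H
\qquad (1 \le i \le k).$$
\end{defn}

Thus \eqref{cut} is of type $(2, \min(N/4, p/(2N)))$. The product of
functions of types $(k, H)$ and $(k', H)$ is of type $(k+k', H)$.
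Complex conjugation preserves the type, and so does the substitution
$y \mapsto sy$ for $s \in \F_p^*$, which replaces $u_i$ by $u_i/s$.
Constants of modulus at most $1$ are of every type.

To a weight $\beta$ we attach its mean and a sequence of period $n$:
\begin{equation}
\mu(\beta)=\E_{y \in \F_p^*}\,\beta(y), \qquad
K(x)=\beta(g^x)-\mu(\beta).
\label{K}
\end{equation}
Then $|K| \le 2$ and $\widehat K(0)=0$.

\begin{prop} Let $\beta$ be of type $(k, H)$, with
$1 \le H \le \sqrt p$.
\begin{enumerate}
\item[(i)] For each non-trivial multiplicative character $\chi$ of
$\F_p$, with $\chi(0)=0$,
$$\E_{y \in \F_p}\,\chi(y)\beta(y) \ll_k H^{-1/(2^k+1)}.$$
\item[(ii)] Let $d \ge 0$, $h_1, \dots, h_d \in \Z$ and
$F=\Delta_{h_1}\cdots\Delta_{h_d}K$. Then, for
$j \not\equiv 0 \bmod n$,
$$\widehat F(j) \ll_{k, d} \kappa_d:=H^{-1/(2^{2^dk}+1)}.$$
\end{enumerate}
\label{charsum}
\end{prop}
\begin{proof} Set $J=\lceil H^{2^k/(2^k+1)}\rceil$, so that $J \le p$.
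For $t \in \{0, \dots, J-1\}^k$ write
$t \cdot u=t_1u_1+\dots+t_ku_k$. The average $\Sigma$ in (i) is
invariant under translation, and hence
$$\Sigma=\E_y\,\E_t\,\chi(y+t\cdot u)\prod_{i=1}^k\beta_i(y+t \cdot u).$$
By the triangle inequality,
$\E_y|\beta_i(y+t_iu_i)-\beta_i(y)| \le J/H$. Therefore
\begin{equation}
|\Sigma| \le \frac{kJ}{H}+\E_y\Bigl|\E_t\,\chi(y+t \cdot u)
\prod_{i=1}^k\beta_i(y+t\cdot u-t_iu_i)\Bigr|.
\label{shifted}
\end{equation}
The $i$-th factor of the product no longer depends on $t_i$. Such
factors are removed by the following standard inequality
(cf. \cite{BNS}), in which $\mathcal C$ denotes complex conjugation.

\begin{lem} Let $V$ be a finite set and
$G, b_1, \dots, b_k: V^k \to \C$. Suppose that $|b_i| \le 1$ and that
$b_i$ does not depend on the $i$-th coordinate. Then
$$\Bigl|\E_t\, G(t)\prod_{i=1}^kb_i(t)\Bigr|^{2^k} \le
\E_{t^0, t^1 \in V^k}\prod_{\omega \in \{0, 1\}^k}
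\mathcal C^{|\omega|}G(t^{\omega}),$$
where $t^\omega=(t_1^{\omega_1}, \dots, t_k^{\omega_k})$ and
$|\omega|=\omega_1+\dots+\omega_k$.
\label{box}
\end{lem}
\noindent
{\bf Proof of Lemma.} Take $b_1$ outside the average over $t_1$ and
apply the Cauchy--Schwarz inequality in $t'=(t_2, \dots, t_k)$. The
square of the modulus of the average is then at most
$$\E_{t_1^0, t_1^1}\,\E_{t'}\,G(t_1^0, t')\overline{G(t_1^1, t')}
\prod_{i=2}^k b_i(t_1^0, t')\overline{b_i(t_1^1, t')}.$$
This proves the case $k=1$. For $k>1$ the inner average has the
original form in $k-1$ variables, and we conclude by H\"older's
inequality and induction. \qed

\medskip
Returning to \eqref{shifted}, we apply the lemma for each $y$ and then
H\"older's inequality. The $2^k$-th power of the last term is at most
\begin{equation}
\E_{t^0, t^1}\,\E_y\prod_{\omega \in \{0,1\}^k}
\mathcal C^{|\omega|}\chi(y+t^\omega\cdot u).
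\label{weil}
\end{equation}
If $\omega_i=1$, the congruence $t^\omega \cdot u \equiv t^0\cdot u$
determines $t_i^1$ modulo $p$ in terms of the other variables. So,
apart from a proportion at most $2^k/J$ of the pairs $(t^0, t^1)$, the
shift $t^0 \cdot u$ differs from all the other shifts.

For such a pair, let $\nu>1$ be the order of $\chi$ and write
$\overline\chi=\chi^{\nu-1}$. The product in \eqref{weil} becomes
$\chi(P(y))$, where $P$ is monic and has at most $2^k$ distinct roots.
One of the roots is simple, so $P$ is not a $\nu$-th power. For a
polynomial with these properties, Weil's theorem
(\cite{LN}, Theorem 5.41) states that
$|\sum_y\chi(P(y))| \le (2^k-1)\sqrt p$. Consequently
$$|\Sigma| \le \frac{kJ}H+
\Bigl(\frac{2^k}{J}+\frac{2^k}{\sqrt p}\Bigr)^{1/2^k}
\ll_k H^{-1/(2^k+1)},$$
which is (i).

For (ii), put $y=g^x$, so that $K(x+h)=\beta(g^hy)-\mu(\beta)$. The
function $F$ is a product of $2^d$ such factors or their conjugates.
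Multiplied out, it is a sum of $2^{2^d}$ functions of $y$, each of
type $(2^dk, H)$. Moreover, $e(-jx/n)=\chi(y)$ for a non-trivial
character $\chi$. We now apply (i) to each of the terms.
\end{proof}

The proposition gives no information on $\widehat F(0)$, and for
particular shifts this coefficient need not be small. For instance, if
$g=2$, then $y$ and $gy$ have the same binary digit sum whenever
$y<p/2$. On average over the shifts, however, the zero frequency can
be controlled by lowering the order of the differences, as in the
method of Peluse \cite{P}. We express this with the uniformity norms
of Gowers \cite{Go}, given for $d \ge 1$ by
$$\|K\|_{U^d}^{2^d}=\E_{x, h_1, \dots, h_d \bmod n}\,
\Delta_{h_1}\cdots\Delta_{h_d}K(x).$$

\begin{thm} Let $d \ge 1$ and let $\beta$ be of type $(k, H)$, with
$1 \le H \le \sqrt p$. Then
$\|K\|_{U^d}^{2^d} \ll_{k, d}\kappa_d^2$. If
$\gamma_0, \dots, \gamma_d$ are all of type $(k, H)$, then
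\begin{equation}
\E_{a, s \in \F_p^*}\prod_{i=0}^d\gamma_i(as^i)=
\prod_{i=0}^d\mu(\gamma_i)+O_{k, d}\bigl(\kappa_d^{2^{1-d}}\bigr).
\label{GP}
\end{equation}
\label{uniform}
\end{thm}
\begin{proof} Write $U_d=\|K\|_{U^d}^{2^d}$ and, for $l \ge 0$ and
$h=(h_1, \dots, h_l)$, write $F_h=\Delta_{h_1}\cdots\Delta_{h_l}K$.
Then
$$U_{l+1}=\E_h|\widehat{F_h}(0)|^2, \qquad
U_{l+2}=\E_h\sum_{j \bmod n}|\widehat{F_h}(j)|^4.$$
Parseval's identity and Proposition \ref{charsum}(ii) give
$U_{l+2} \ll U_{l+1}+\kappa_l^2$. Since $U_1=0$ and $\kappa_l$ is
non-decreasing in $l$, the first assertion follows.

To prove \eqref{GP}, replace the $\gamma_l$ by their means one at a
time. With $a=g^x$ and $s=g^t$, the error at the $l$-th step has the
form
$$\Lambda=\E_{x, t \bmod n}\,K(x+lt)\prod_{i \ne l}b_i(x+it),$$
where $K$ is attached to $\gamma_l$ and $|b_i| \le 1$. Translate
$(x, t)$ by $(-\sum_{i \ne l}it_i, \sum_{i \ne l}t_i)$ and average
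over the $t_i$ modulo $n$. The argument of $b_i$ does not involve
$t_i$. Hence Lemma \ref{box} and H\"older's inequality give
$$|\Lambda|^{2^d} \le \E_{x, h_1, \dots, h_d}\,
\Delta_{c_1h_1}\cdots\Delta_{c_dh_d}K(x)
=\E_{h_1, \dots, h_{d-1}}\sum_{c_dj \equiv 0 \bmod n}
|\widehat{F_{h'}}(j)|^2.$$
Here $c_1, \dots, c_d$ are the integers $l-i$ with $i \ne l$, and
$h'=(c_1h_1, \dots, c_{d-1}h_{d-1})$. There are at most $d$
frequencies in the sum, and the non-zero ones contribute
$O(\kappa_{d-1}^2)$. Multiplication by each $c_i$ is at most
$d$-to-one modulo $n$, so $j=0$ contributes at most $d^{d-1}U_d$. Thus
$|\Lambda|^{2^d} \ll \kappa_d^2$.
\end{proof}

\noindent
{\bf Remark.} By the closure properties of the type, a weight may be a
product of any fixed number of functions \eqref{cut}, with different
values of $N$ of order $\sqrt p$, evaluated at different multiples of
$y$. Our results for general types therefore apply to the digits of
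$g^x, g^{x+1}, \dots, g^{x+l}$ simultaneously, and in several bases
at once.

\section{Joint distribution of digits}
We begin with an estimate for an arbitrary periodic sequence whose
autocorrelations have small non-zero Fourier coefficients. It will be
applied to \eqref{K} afterwards.

Let $n \ge 2$ and $0<\kappa \le 1$. Let $K$ have period $n$, with
$|K| \le 2$, and suppose that
\begin{equation}
|\widehat K(j)| \le \kappa \ \text{ for all } j, \qquad
|\widehat{\Delta_hK}(j)| \le \kappa \ \text{ for all } h
\text{ and all } j \not\equiv 0 \bmod n.
\label{hyp}
\end{equation}
Fix $r \ge 1$ and $c \ge 1$, on which the implied constants may
depend. Let $M_1, \dots, M_r$ be positive integers, none larger than
$M$, whose product $L$ satisfies $n \le L \le cn$. The $i$-th block of
an integer $x$ is
$$x_i=\lfloor x/Q_i\rfloor \bmod M_i, \qquad
Q_i=M_1\cdots M_{i-1}.$$
For $0 \le x<L$ we have $x=\sum_i Q_ix_i$, and in this range the blocks
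are independent and uniformly distributed. We will estimate the
correlation of $K$ with
\begin{equation}
\alpha(x)=A_1(x_1)\cdots A_r(x_r), \qquad |A_i| \le 1.
\label{alpha}
\end{equation}
Each $A_i$ is regarded as a function modulo $M_i$, with norm
$\|A_i\|_2=(\E|A_i|^2)^{1/2}$.

\medskip
\noindent {\bf Completion of sums.} If
$f(x)=\int_0^1e(\theta x)\,d\lambda(\theta)$ for all $x \in \Z$, with a
complex measure $\lambda$ on $\mathbb R/\Z$, let $\|f\|$ be the total
variation of $\lambda$. Then $\|f_1f_2\| \le \|f_1\|\,\|f_2\|$, and for
periodic $f$ the norm is $\sum_j|\widehat f(j)|$. Summing geometric
series gives, uniformly for real $\theta$ and $1 \le Q \le L$,
\begin{equation}
\sum_{a \bmod Q}\bigl|\E_{0 \le v<Q}\,e((\theta+a/Q)v)\bigr| \ll \log n.
\label{geom}
\end{equation}
In particular, $x \mapsto e(\theta(x \bmod Q))$ has norm $O(\log n)$.
Since
$$e\Bigl(\frac{ax_i}{M_i}\Bigr)=e\Bigl(\frac{ax}{Q_iM_i}\Bigr)\,
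e\Bigl(-\frac{a(x \bmod Q_i)}{Q_iM_i}\Bigr),$$
every function $A$ modulo $M_i$ satisfies
\begin{equation}
\|x \mapsto A(x_i)\| \ll \log n\sum_{a \bmod M_i}|\widehat A(a)|.
\label{blocknorm}
\end{equation}
Next, let $F$ have period $n$ and $|\widehat F(j)| \le \kappa$ for all
$j$. Then
$$\Bigl|\sum_{0 \le x<L}F(x)e(\theta x)\Bigr| \le
\kappa\sum_{j \bmod n}\Bigl|\sum_{0 \le x<L}e((\theta+j/n)x)\Bigr|
\ll \kappa\,(L+n\log n).$$
Integrating over $\theta$, we obtain
\begin{equation}
\E_{0 \le x<L}\,F(x)f(x) \ll \kappa\,\|f\|\log n.
\label{complete}
\end{equation}

\medskip
\noindent {\bf Large Fourier coefficients.} Set
$\tau=\kappa^{1/(r+1)}$ and write $A_i=A_i^\sharp+A_i^\flat$, where
$$A_i^\sharp(v)=\sum_{|\widehat{A_i}(a)|>\tau}\widehat{A_i}(a)\,e(av/M_i).$$
By Parseval's identity,
\begin{equation}
\|A_i^\sharp\|_2 \le 1, \qquad \|A_i^\flat\|_2 \le 1, \qquad
\sum_a|\widehat{A_i^\sharp}(a)| \le \tau^{-1}, \qquad
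\max_a|\widehat{A_i^\flat}(a)| \le \tau.
\label{split}
\end{equation}
We decompose $\alpha$ as
\begin{equation}
\alpha(x)=\prod_{i=1}^rA_i^\sharp(x_i)+\sum_{i=1}^rA_i^\flat(x_i)B_i(x),
\qquad B_i(x)=\prod_{l<i}A_l^\sharp(x_l)\prod_{l>i}A_l(x_l).
\label{telescope}
\end{equation}
For the first term, \eqref{blocknorm}, \eqref{complete} and
\eqref{split} give
\begin{equation}
\E_{0 \le x<L}\,K(x)\prod_{i=1}^rA_i^\sharp(x_i)
\ll \kappa\,\tau^{-r}(\log n)^{r+1}=\tau(\log n)^{r+1}.
\label{sharp}
\end{equation}

\medskip
\noindent {\bf Small Fourier coefficients.} Fix $i$, abbreviate
$A=A_i^\flat$, $m=M_i$, $Q=Q_i$, and consider
$$T_i=\E_{0 \le x<L}\,K(x)A(x_i)B_i(x).$$
Each $x \in [0, L)$ is uniquely $z+Qv$, with $0 \le v<m$ and $z$ in
the set $Z$ of those elements of $[0, L)$ whose $i$-th block is $0$.
The function $B_i$ depends only on $z$. By \eqref{split} and the
independence of the blocks, its mean square is at most $1$. The
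Cauchy--Schwarz inequality therefore gives
\begin{equation}
|T_i|^2 \le \E_{z \in Z}\bigl|\E_{0 \le v<m}\,A(v)K(z+Qv)\bigr|^2
=\frac1m\sum_{|h|<m}\E_{0 \le x<L}\,W_h(x_i)\,\Delta_{Qh}K(x).
\label{CS}
\end{equation}
Here, for $0 \le v<m$, we have put $W_h(v)=A(v+h)\overline{A(v)}$ if
$0 \le v+h<m$, and $W_h(v)=0$ otherwise. We separate the zero
frequency by writing
$$\Delta_{Qh}K(x)=\rho(h)+F_h(x), \qquad
\rho(h)=\widehat{\Delta_{Qh}K}(0)
=\sum_{j \bmod n}|\widehat K(j)|^2e(jQh/n).$$

The terms $\rho(h)$ contribute to the right hand side of \eqref{CS}
exactly
$$\sum_{j \bmod n}|\widehat K(j)|^2\,
\bigl|\E_{0 \le v<m}\,A(v)e(jQv/n)\bigr|^2.$$
Expand $A$ in its Fourier series. By \eqref{geom} and \eqref{split},
the inner average is $O(\tau\log n)$ for every $j$. Since
$\sum_j|\widehat K(j)|^2 \le 4$, this contribution is
$O(\tau^2(\log n)^2)$.

By \eqref{hyp}, all Fourier coefficients of $F_h$ are at most $\kappa$
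in modulus. So \eqref{blocknorm} and \eqref{complete} bound the
contribution of the $F_h$ by a constant times
$$\kappa(\log n)^2\,\frac1m\sum_{|h|<m}\sum_{a \bmod m}|\widehat{W_h}(a)|
\le \kappa(\log n)^2\,\frac1{\sqrt m}\sum_{|h|<m}\|W_h\|_2.$$
Now $\sum_h\|W_h\|_2^2=m\|A\|_2^4 \le m$, and hence
$\sum_h\|W_h\|_2 \le \sqrt2\,m$. This contribution is thus
$O(\kappa\sqrt m\,(\log n)^2)$. Altogether,
\begin{equation}
T_i \ll (\tau+M^{1/4}\kappa^{1/2})\log n.
\label{flat}
\end{equation}

Equations \eqref{telescope}, \eqref{sharp} and \eqref{flat} bound the
sum of $\alpha(x)K(x)$ over $0 \le x<L$. In this range
$e(\theta x)=\prod_ie(\theta Q_ix_i)$, so $e(\theta x)\alpha(x)$ is
again of the form \eqref{alpha}, and the same bound holds for it. For
$X \le L$, the norm of the indicator function of $[0, X)$ is the
$L^1$-norm of a Dirichlet kernel, which is $O(\log n)$. Inserting this
indicator function, we arrive at the following estimate.

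\begin{prop} Let $K$ have period $n$, with $|K| \le 2$, and satisfy
\eqref{hyp}. Let $\alpha$ be as in \eqref{alpha}. Then, for
$1 \le X \le L$,
$$\sum_{0 \le x<X}\alpha(x)K(x) \ll_{r, c}
n(\log n)^{r+2}\bigl(\kappa^{1/(r+1)}+M^{1/4}\kappa^{1/2}\bigr).$$
\label{blocks}
\end{prop}

Combining this with Proposition \ref{charsum} gives our main result.
From now on, $n=p-1$ again.

\begin{thm} Let $g$ be a primitive root modulo the odd prime $p$, and
let $c \ge 1$. Let $\alpha$ be as in \eqref{alpha}, with
$n \le M_1\cdots M_r \le cn$ and all $M_i \le cp^{1/r}$. Then, for
$1 \le X \le n$,
\begin{equation}
\sum_{0 \le x<X}\alpha(x)\beta(g^x)=
\mu(\beta)\sum_{0 \le x<X}\alpha(x)+O(p^{1-\delta})
\label{mainbound}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] The weight $\beta$ has the form \eqref{cut} with
$\sqrt p/c \le N \le c\sqrt p$, and $r=19$, $\delta=1/700$.
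\item[(ii)] The weight $\beta$ is of type $(k, p^\epsilon)$ with
$0<\epsilon \le 1/2$, and $r=\lceil 1/\eta\rceil$,
$\delta=\eta/(r+2)$, where $\eta=\epsilon/(4^k+1)$.
\end{enumerate}
The implied constant depends only on $c$ in case (i), and only on $c$,
$k$ and $\epsilon$ in case (ii).
\label{main}
\end{thm}
\begin{proof} We may assume that $p$ is large. If $\beta$ is of type
$(k, H)$ with $1 \le H \le \sqrt p$, we use $\widehat K(0)=0$ and
Proposition \ref{charsum}(ii) for $d=0$ and $d=1$. They show that the
sequence \eqref{K} satisfies \eqref{hyp} with
$\kappa \ll_k H^{-1/(4^k+1)}$.

In case (i) we can take $k=2$ and $H=\sqrt p/(4c)$, so that
$\kappa \ll p^{-1/34}$. Proposition \ref{blocks} bounds the error in
\eqref{mainbound} by a constant times
$$p(\log p)^{21}\bigl(p^{-1/680}+p^{1/76-1/68}\bigr)
=p(\log p)^{21}\bigl(p^{-1/680}+p^{-1/646}\bigr) \ll p^{1-1/700}.$$
In case (ii) we have $\kappa \ll p^{-\eta}$ and $M \ll p^\eta$. The
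error is then
$$\ll p(\log p)^{r+2}\bigl(p^{-\eta/(r+1)}+p^{-\eta/4}\bigr),$$
which is $O(p^{1-\delta})$ because $r \ge 10$.
\end{proof}

Some division into blocks is needed on both sides. Otherwise one could
arrange that $\alpha(x)=\overline{\beta(g^x)}$ for all $x$.

To apply case (i) in a base $b$, let $b^{l-1} \le n<b^l$. We divide
the $l$ digits of $x$ into $19$ consecutive blocks, each of at most
$\lceil l/19\rceil$ digits. We divide the digits of $y \in \F_p$ into
two blocks by taking for $N$ the largest power of $b$ not exceeding
$\sqrt p$. The conditions on the $M_i$ and on $N$ then hold with
$c=b^2$. We call these the standard blocks, and we write $s_b$ for the
sum of the digits in base $b$.

\begin{cor} The following hold uniformly in the primitive root $g$.
\begin{enumerate}
\item[(i)] Formula \eqref{intro} holds for all $S$ and $T$, with an
absolute implied constant. If $S \cup T$ contains the position of
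$2^i$, its main term is $O(2^i)$. In particular,
$$\sum_{0 \le x<n}(-1)^{s_2(x)+s_2(g^x)} \ll p^{1-1/700}.$$
\item[(ii)] Fix bases $b_1, b_2 \ge 2$. For all integers $a_1, a_2$,
the number of $x \in [0, n)$ with $s_{b_1}(x)=a_1$ and
$s_{b_2}(g^x)=a_2$ is
$$\frac1n\,\#\{0 \le x<n: s_{b_1}(x)=a_1\}\,
\#\{1 \le y \le n: s_{b_2}(y)=a_2\}+O_{b_1, b_2}(p^{1-1/700}).$$
\item[(iii)] Fix also $q_1, q_2 \ge 1$. The number of $x \in [0, n)$
with $s_{b_1}(x) \equiv a_1 \bmod q_1$ and
$s_{b_2}(g^x) \equiv a_2 \bmod q_2$ is $p/(q_1q_2)+O(p^{1-\delta})$,
where $\delta>0$ and the implied constant depend only on
$b_1, b_2, q_1, q_2$.
\end{enumerate}
\end{cor}
\begin{proof} The functions $w_S$ and $w_T$ factor over the standard
binary blocks, so \eqref{intro} is a case of Theorem \ref{main}(i). A
parity involving the position of $2^i$ sums to zero over each interval
$[2^{i+1}v, 2^{i+1}(v+1))$. Its sum over any interval is therefore
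$O(2^i)$. This proves (i).

Next we apply the theorem to
$$\alpha(x)=e(\theta_1s_{b_1}(x)), \qquad
\beta(y)=e(\theta_2s_{b_2}(y)),$$
and multiply by $e(-\theta_1a_1-\theta_2a_2)$. Integration over
$(\theta_1, \theta_2) \in [0, 1]^2$ gives (ii).

For (iii) we average instead over $\theta_i \in q_i^{-1}\Z/\Z$. The
pair $(0, 0)$ gives the main term. An interval $[0, X)$ with
$X \le p$ is a disjoint union of intervals $[b^jv, b^j(v+1))$, with
fewer than $b$ of each length. On such an interval the sum of
$e(\theta s_b(x))$ has modulus $|\sum_{0 \le a<b}e(\theta a)|^j$. If
$\theta \notin \Z$, the sum over $[0, X)$ is therefore
$O(p^{1-\delta})$ for some $\delta>0$. This accounts for all the other
pairs.
\end{proof}

Finally, consider several players, each of whom sees one block of the
input. They broadcast at most $t$ bits in total according to an agreed
protocol, and the last bit is the output. Their computations are
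unrestricted and may depend on $p$ and $g$. The advantage of the
protocol for two distributions of the input is the absolute difference
between the two probabilities of the output $1$.

\begin{cor} Let each standard binary block be given to a different
player.
\begin{enumerate}
\item[(i)] For independent uniform $x \in [0, n)$ and $y \in \F_p^*$,
the advantage in distinguishing $(x, g^x)$ from $(x, y)$ is
$O(2^tp^{-1/700})$.
\item[(ii)] For each $d \ge 1$ there is a $\delta_d>0$ such that, for
independent uniform $a, s \in \F_p^*$, the advantage in distinguishing
$(a, as, \dots, as^d)$ from a uniform element of $(\F_p^*)^{d+1}$ is
$O_d(2^tp^{-\delta_d})$.
\item[(iii)] Let an algorithm with $\sigma$ bits of memory make $l$
passes over the input in (i), each time reading in order the digits of
the first entry and then those of the second. Its transitions may
depend arbitrarily on $p$, $g$ and the number of steps taken. If
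$l\sigma \le (\log_2p)/29400$, its advantage is $O(p^{-1/1400})$.
\end{enumerate}
\end{cor}
\begin{proof} The inputs that produce a given sequence of broadcast
bits form a Cartesian product, with one factor for each player. The
output is thus a sum of at most $2^t$ products of indicator functions
of the blocks. For (i) we apply Theorem \ref{main}(i) to each product.
For (ii) we apply \eqref{GP} with $k=2$ and $H=\sqrt p/8$, assuming as
we may that $p>64$.

The players can simulate the algorithm in (iii) by broadcasting its
memory at the end of each of the $21$ blocks in each pass. This uses
$t \le 21l\sigma+1$ bits, so $2^t \le 2p^{1/1400}$, and the claim
follows from (i).
\end{proof}

\end{document}
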